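\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sExt}{\mathcal{E}\mathrm{xt}}
\newcommand{\sRHom}{\mathrm{R}\mathcal{H}\mathrm{om}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bs}{\operatorname{Bs}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
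\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\title{Semiorthogonal indecomposability of compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact complex surfaces have a semiorthogonally indecomposable derived category. A non-trivial decomposition exists exactly when the surface contains a $(-1)$-curve, is a $\PP^1$-bundle over a curve, or has an exceptional structure sheaf. In particular, every minimal non-projective surface, including every minimal surface of class VII, has an indecomposable derived category. We deduce this from an obstruction valid on compact complex manifolds of any dimension, which also gives indecomposability for Hopf manifolds and their submanifolds. The same classification holds for smooth projective surfaces in positive characteristic.
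\end{abstract}

\maketitle

\section{Introduction}

Semiorthogonal decompositions of derived categories are expected to reflect the minimal model program. For example, a smooth projective variety with an indecomposable derived category should have a nef canonical class \cite{KO}, and this is known up to dimension four \cite{WZ}. For curves the converse holds as well \cite{Oka11}. For surfaces the converse fails, since the structure sheaf of a minimal surface can be exceptional. Okawa conjectured that there are no other exceptions \cite[Conj.~1.8]{Oka23}. For projective surfaces in characteristic zero this is now a theorem: the irregular case was proved by Okawa \cite{Oka23}, and the remaining case by Pirozhkov \cite{Pir25}.

That theorem says nothing about the non-projective part of the Enriques--Kodaira classification. In this paper we solve the indecomposability problem for all compact complex surfaces.

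\begin{theorem}\label{thm:main}
Let $X$ be a compact complex surface. The category $\Db(X)$ has a non-trivial semiorthogonal decomposition if and only if at least one of the following holds:
\begin{itemize}
\item $X$ contains a $(-1)$-curve;
\item $X$ is a $\PP^1$-bundle over a curve;
\item $H^1(X,\OO_X)=H^2(X,\OO_X)=0$.
\end{itemize}
\end{theorem}

The last two conditions force $X$ to be projective, so away from the projective case the answer is simpler.

\begin{corollary}\label{cor:nonprojective}
A non-projective compact complex surface has an indecomposable derived category if and only if it is minimal.
\end{corollary}

Both statements are proved in Section~\ref{sec:surfaces}. The case furthest from earlier work is that of minimal surfaces of class VII with $b_2>0$. The known indecomposability criteria start either from sections of $K_X$, possibly twisted by a topologically trivial line bundle \cite{KO,Lin,Cau,Pir25}, or from the Albanese morphism \cite{Pir23,Oka23}. These surfaces have no such sections, and their Albanese torus is a point (Example~\ref{ex:classVII}). Our proof treats them together with all other irregular surfaces, and it uses no classification results for class VII.

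We deduce Theorem~\ref{thm:main} from the following obstruction, which holds in every dimension and without a K\"ahler assumption. We write $Y^\nu$ for the normalization of $Y$.

\begin{theorem}\label{thm:obstruction}
Let $X$ be a compact complex manifold such that $\Db(X)$ has a non-trivial semiorthogonal decomposition. Then there is a non-empty closed analytic subset $Z\subset \Bs|K_X|$ with the following properties:
\begin{itemize}
\item for every open neighborhood $V\subset X$ of $Z$ and every irreducible component $Y$ of $Z$, the pullback map $H^1(V,\OO_V)\to H^1(Y^\nu,\OO_{Y^\nu})$ is zero;
\item every one-dimensional irreducible component of $Z$ is a rational curve;
\item if $\dim Z\leq 1$, then $Z$ contains an irreducible curve $C$ with $K_X\cdot C<0$.
\end{itemize}
\end{theorem}

The set $Z$ is the support of the projection of a single skyscraper sheaf to a component of the decomposition. The three properties are Proposition~\ref{prop:rigidity}, Corollary~\ref{cor:rational} and Proposition~\ref{prop:negativity}. In higher dimensions they give a criterion in terms of abelian coverings (Theorem~\ref{thm:covering}), of which the following is a special case.

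\begin{corollary}[{see Corollary~\ref{cor:hopf}}]
Every closed connected submanifold of a primary Hopf manifold has an indecomposable derived category.
\end{corollary}

The closest earlier result is \cite[Thm.~1.1]{Pir25}. It establishes the last two properties in Theorem~\ref{thm:obstruction} for the support of an admissible subcategory on a smooth projective variety. The observation that projections of skyscraper sheaves are rigid under line bundles defined only near their support is also due to Pirozhkov \cite[\S 6]{Pir25}. It refines the $\Pic^0$-invariance theorem of Kawatani and Okawa \cite{KO}, and Proposition~\ref{prop:rigidity} is a first-order analytic form of it. See \cite{Pir26} for further restrictions on supports in the algebraic setting.

The proof of negativity in \cite{Pir25} uses a classical generator of the derived category and the Fourier--Mukai kernel of the projection functor. The theorems that supply these objects are algebraic, and the derived category of a non-projective surface need not even be saturated \cite[\S 5]{BV}. We give a different argument, based on adding up the Euler characteristics of all local $\Ext$ sheaves between two complexes \emph{without signs}. This sum is not additive in distinguished triangles. For complexes supported on a curve, however, it vanishes on semiorthogonal pairs, and its failure to be additive on the projection triangle of a skyscraper sheaf can be computed exactly. The argument also works in positive characteristic, so Okawa's conjecture holds there too (Theorem~\ref{thm:charp}).

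\textbf{Structure of the paper}. Section~\ref{sec:basics} fixes the conventions on derived categories of complex manifolds. In Section~\ref{sec:skyscrapers} we attach an analytic subset to each skyscraper sheaf that lies in neither component of a decomposition. Section~\ref{sec:rigidity} proves the first two properties in Theorem~\ref{thm:obstruction}, and Section~\ref{sec:negativity}, which is independent of it, proves the third. We treat surfaces in Section~\ref{sec:surfaces}, manifolds of higher dimension in Section~\ref{sec:higher}, and positive characteristic in Section~\ref{sec:charp}.

\textbf{Notation}. Manifolds, and in particular surfaces, are smooth, connected and of positive dimension. Until Section~\ref{sec:charp}, the letter $X$ denotes a compact complex manifold of dimension $n$. An irreducible curve is \emph{rational} if its normalization is $\PP^1$. If $H^0(X,K_X)=0$, then $\Bs|K_X|=X$. The skyscraper sheaf at a point $p$ is $\OO_p$, and the stalk of a complex $E$ at $p$ is $E_{(p)}$.

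\section{Derived categories of complex manifolds}\label{sec:basics}

This section collects the general facts that we need. For coherent analytic sheaves we refer to \cite{GR}, and for their derived categories to \cite[\S 5]{BV}.

We denote by $\Db(X)$ the full subcategory of the derived category of $\OO_X$-modules formed by complexes with bounded coherent cohomology. Every such complex is locally quasi-isomorphic to a bounded complex of free modules of finite rank. For $E,F\in\Db(X)$ the complex $\sRHom(E,F)$ again lies in $\Db(X)$. The stalk at $p$ of its cohomology sheaf $\sExt^k(E,F)$ is $\Ext^k_{\OO_{X,p}}(E_{(p)},F_{(p)})$. The graded space $\Ext^\bullet(E,F)$ is finite-dimensional, and Serre duality holds \cite[\S 5.1]{BV}:
\[
\Hom(E,F)^\vee\simeq \Hom(F,E\otimes K_X[n]).
\]
The \emph{support} $\supp(E)$ is the union of the supports of the sheaves $\cH^i(E)$. It is a closed analytic subset of $X$.

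\begin{definition}
A \emph{semiorthogonal decomposition} $\Db(X)=\langle\cA,\cB\rangle$ is a pair of strictly full triangulated subcategories such that $\Ext^\bullet(B,A)=0$ for all $A\in\cA$ and $B\in\cB$, and every object $E$ fits into a distinguished triangle
\[
B\to E\to A\to B[1],\qquad A\in\cA,\quad B\in\cB.
\]
This triangle is unique up to isomorphism and is called the \emph{projection triangle} of $E$. The decomposition is \emph{non-trivial} if both subcategories are nonzero. The category $\Db(X)$ is \emph{indecomposable} if it has no non-trivial decomposition.
\end{definition}

We do not assume that $\cA$ and $\cB$ are admissible. The next two lemmas are standard.

\begin{lemma}\label{lem:locality}
Let $E,F\in\Db(X)$, and let $V\subset X$ be an open set containing $\supp(F)$. Then the restriction map $\Ext_X^\bullet(E,F)\to\Ext_V^\bullet(E|_V,F|_V)$ is an isomorphism.
\end{lemma}

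\begin{proof}
Let $j\colon V\to X$ be the inclusion. The unit $F\to Rj_*j^*F$ is an isomorphism on $V$, and both complexes vanish on $X\setminus\supp(F)$. These two open sets cover $X$, so the unit is an isomorphism. The claim follows by adjunction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $E\in\Db(X)$, let $p\in\supp(E)$, and put $R=\OO_{X,p}$.
\begin{enumerate}
\item For some $j$ there is a morphism $E\to\OO_p[-j]$ that is nonzero on $\cH^j$.
\item Both $\Ext^\bullet(E,\OO_p)$ and $\Ext^\bullet(\OO_p,E)$ are nonzero.
\item For some $k$ there is a morphism $E_{(p)}\to R[k]$ in the derived category of $R$-modules whose composition with the quotient map $R[k]\to\CC[k]$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, morphisms $E\to\OO_p[-j]$ correspond to morphisms $E_{(p)}\to\CC[-j]$ over $R$. Take the largest $j$ with $H^j(E_{(p)})\neq0$. By Nakayama's lemma this module surjects onto $\CC$. Composing the surjection with the truncation map $E_{(p)}\to H^j(E_{(p)})[-j]$ proves (1). Part (2) follows from (1) and Serre duality.

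Since $R$ is a regular local ring, $E_{(p)}$ is represented by a nonzero bounded complex $F^\bullet$ of finite free modules whose differentials vanish modulo the maximal ideal. Let $F^{-k}$ be its leftmost nonzero term. Any surjection $F^{-k}\to R$ is a chain map $F^\bullet\to R[k]$. The complex $\Hom_R(F^\bullet,\CC)$ has zero differential, so the induced morphism to $\CC[k]$ is nonzero in the derived category. This proves (3).
\end{proof}

\section{Projections of skyscraper sheaves}\label{sec:skyscrapers}

In this section and the next two we fix a semiorthogonal decomposition $\Db(X)=\langle\cA,\cB\rangle$. Following \cite{KO,Pir25}, we study it through skyscraper sheaves. The statements of this section are familiar for projective varieties. We include proofs to make clear that no generator of $\Db(X)$ is needed.

\begin{definition}\label{def:mixed}
For a point $p\in X$ we write the projection triangle of $\OO_p$ as
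\begin{equation}\label{eq:triangle}
B_p\xrightarrow{\ v\ }\OO_p\xrightarrow{\ u\ }A_p\xrightarrow{\ \delta\ }B_p[1].
\end{equation}
We call $p$ \emph{mixed} if $\OO_p$ lies in neither $\cA$ nor $\cB$, that is, if both $A_p$ and $B_p$ are nonzero. For a mixed point we put $Z_p=\supp(A_p)$.
\end{definition}

\begin{lemma}\label{lem:mixed_exists}
If $\OO_q\in\cB$, then $q$ is not in the support of any object of $\cA$. The same holds with $\cA$ and $\cB$ exchanged. If the decomposition is non-trivial, then there is a mixed point.
\end{lemma}

\begin{proof}
The first two claims follow from semiorthogonality and Lemma~\ref{lem:local}(2).

Suppose that no point is mixed, and let $B\to\OO_X\to A\to B[1]$ be the projection triangle of $\OO_X$. Then $X=\supp(A)\cup\supp(B)$. Since $X$ is irreducible, one of these two analytic subsets is $X$. If $\supp(B)=X$, then no skyscraper sheaf lies in $\cA$. Hence all of them lie in $\cB$, every object of $\cA$ has empty support, and $\cA=0$. In the same way $\supp(A)=X$ gives $\cB=0$.
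\end{proof}

\begin{lemma}\label{lem:mixed_properties}
Let $p$ be a mixed point. Then:
\begin{enumerate}
\item $p\in Z_p$, and $Z_p=\supp(B_p)$;
\item every point of $Z_p$ is mixed;
\item the map $\cH^0(B_p)\to\OO_p$ induced by $v$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Semiorthogonality and \eqref{eq:triangle} give
\[
\Hom(\OO_p,A_p)\simeq\Hom(A_p,A_p)\neq0,\qquad \Hom(B_p,\OO_p)\simeq\Hom(B_p,B_p)\neq0.
\]
Thus $p$ lies in the supports of both $A_p$ and $B_p$. Away from $p$ the morphism $\delta$ is an isomorphism, and (1) follows. Part (2) follows from (1) and Lemma~\ref{lem:mixed_exists}.

If the map in (3) is not surjective, then it is zero, so $\OO_p\to\cH^0(A_p)$ is injective. By Lemma~\ref{lem:local}(1) there is a morphism $B_p\to\OO_p[-j]$ that is nonzero on $\cH^j$. Its composition with $u[-j]$ is a morphism $B_p\to A_p[-j]$ that is still nonzero on $\cH^j$. This contradicts semiorthogonality.
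\end{proof}

The following is the base locus theorem of Kawatani and Okawa \cite{KO}, in the form that we need.

\begin{lemma}\label{lem:base_locus}
Every mixed point lies in $\Bs|K_X|$. In particular, $Z_p\subset\Bs|K_X|$ for every mixed point $p$.
\end{lemma}

\begin{proof}
Let $p$ be mixed, and suppose that $s\in H^0(X,K_X)$ does not vanish at $p$. The composition of $\delta$ with multiplication by $s$ belongs to
\[
\Hom(A_p,B_p\otimes K_X[1])\simeq\Hom(B_p,A_p[n-1])^\vee=0.
\]
Hence $\delta$ restricts to zero on the open set $U=\{s\neq0\}$, and $\OO_p\simeq B_p|_U\oplus A_p|_U$ on $U$. The sheaf $\OO_p$ has length one, so one of the summands is zero. This contradicts Lemma~\ref{lem:mixed_properties}(1). The last claim follows from Lemma~\ref{lem:mixed_properties}(2).
\end{proof}

\section{Rigidity near the support}\label{sec:rigidity}

A class in $H^1(V,\OO_V)$ is a first-order deformation of the trivial line bundle on $V$. Twisting by it does not deform a skyscraper sheaf. If $V$ contains $Z_p$, it therefore does not deform the projection $A_p$ either; compare \cite[\S 6]{Pir25}. By taking a trace we turn this into a restriction on $Z_p$.

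\begin{proposition}\label{prop:rigidity}
Let $p$ be a mixed point, let $V\subset X$ be an open set containing $Z_p$, and let $Y$ be an irreducible component of $Z_p$. Let $\nu\colon Y^\nu\to V$ be the natural map. Then
\[
\nu^*\colon H^1(V,\OO_V)\to H^1(Y^\nu,\OO_{Y^\nu})
\]
is zero.
\end{proposition}

\begin{proof}
We work on $V$, and write $A$ and $B$ for the restrictions of $A_p$ and $B_p$. Regard a class $\eta\in H^1(V,\OO_V)$ as a morphism $\OO_V\to\OO_V[1]$. Tensoring with it defines morphisms $\eta_E\colon E\to E[1]$ that are natural in $E$.

We first show that $\eta_A=0$. The class $\eta$ vanishes on a small ball around $p$. By Lemma~\ref{lem:locality}, the group $\Ext^1(\OO_p,\OO_p)$ is the same on $X$, on $V$ and on that ball, so $\eta_{\OO_p}=0$. Naturality gives
\[
\eta_A\circ u=u[1]\circ\eta_{\OO_p}=0.
\]
Lemma~\ref{lem:locality} also gives $\Ext_V^\bullet(B,A)\simeq\Ext_X^\bullet(B_p,A_p)=0$. Hence composition with $u$ is an isomorphism $\Hom_V(A,A[1])\to\Hom_V(\OO_p,A[1])$, and $\eta_A=0$.

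Now represent $\eta$ by an extension of vector bundles
\begin{equation}\label{eq:extension}
0\to\OO_V\to\cU\xrightarrow{\ \pi\ }\OO_V\to0.
\end{equation}
Its tensor product with $A$ is a distinguished triangle with connecting morphism $\pm\eta_A=0$. Thus $\mathrm{id}\otimes\pi\colon A\otimes\cU\to A$ has a section. Since $\cU$ is locally free, we get a section of $\cH^i(A)\otimes\cU\to\cH^i(A)$ for every $i$.

Choose $i$ such that the support of $\cH^i(A)$ contains $Y$. Let $\cG$ be the quotient of the non-derived pullback $\nu^*\cH^i(A)$ by its torsion subsheaf. Then $\cG$ has rank $r>0$, and the section above induces a morphism
\[
\sigma\colon\cG\to\cG\otimes\nu^*\cU,\qquad (\mathrm{id}\otimes\nu^*\pi)\circ\sigma=\mathrm{id}_\cG.
\]
As $Y^\nu$ is normal and $\cG$ is torsion-free, $\cG$ is locally free on the complement $W$ of an analytic subset of codimension at least two. On $W$ we can take the trace of $\sigma$ along $\cG$. The result is a section $t\in H^0(W,\nu^*\cU)$ with $(\nu^*\pi)(t)=r$. By the Riemann extension theorem for normal spaces \cite[Ch.~7]{GR}, the section $t$ extends to $Y^\nu$. Then $t/r$ splits the pullback of \eqref{eq:extension}, which means that $\nu^*\eta=0$.
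\end{proof}

The freedom to shrink $V$ matters, because a neighborhood of a curve can carry cohomology classes that do not extend to $X$.

\begin{lemma}\label{lem:classes_near_curve}
Let $Z\subset X$ be a closed analytic subset, and let $C$ be a one-dimensional irreducible component of $Z$. Then there is an open set $V\supset Z$ such that the map $H^1(V,\OO_V)\to H^1(C^\nu,\OO_{C^\nu})$ is surjective.
\end{lemma}

\begin{proof}
Pick a point of $C$ at which the reduced space $Z$ is smooth. Around it choose a coordinate polydisc $\{|z|<3,\ \|w\|<2\}$, with $z\in\CC$ and $w\in\CC^{n-1}$, in which $Z$ is given by $w=0$. Here $\|\cdot\|$ is the maximum norm. Put
\[
V_0=\{|z|<2,\ \|w\|<1\},\qquad V_1=X\setminus\{|z|\leq1,\ \|w\|\leq1\},\qquad V=V_0\cup V_1.
\]
Then $V$ is open, it contains $Z$, and $V_0\cap V_1=\{1<|z|<2,\ \|w\|<1\}$.

The preimages of $V_0$ and $V_1$ in $C^\nu$ are a disc and the complement of a closed disc. Both are non-compact Riemann surfaces, hence Stein. So every class in $H^1(C^\nu,\OO_{C^\nu})$ is represented by a \v{C}ech cocycle for this cover, that is, by a holomorphic function $\varphi(z)$ on the annulus $1<|z|<2$. The function $(z,w)\mapsto\varphi(z)$ on $V_0\cap V_1$ defines a class in $H^1(V,\OO_V)$ that pulls back to the given one.
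\end{proof}

\begin{corollary}\label{cor:rational}
If $p$ is a mixed point, then every one-dimensional irreducible component $C$ of $Z_p$ is a rational curve.
\end{corollary}

\begin{proof}
The map of Lemma~\ref{lem:classes_near_curve} is surjective, and it is zero by Proposition~\ref{prop:rigidity}. Hence $H^1(C^\nu,\OO_{C^\nu})=0$.
\end{proof}

\section{Euler characteristics without signs}\label{sec:negativity}

In this section we study the case $\dim Z_p\leq1$. A coherent sheaf $\cF$ on $X$ with support of dimension at most one is a sheaf on a compact complex subspace of dimension at most one, and such a space is projective. Therefore $H^i(X,\cF)=0$ for $i\geq2$, and for any line bundle $L$ on $X$ the Riemann--Roch theorem gives
\[
\chi(\cF\otimes L)=\chi(\cF)+\sum_C m_C(\cF)\,(L\cdot C).
\]
The sum runs over the irreducible curves in the support of $\cF$, and $m_C(\cF)\geq0$ is the length of $\cF$ at the generic point of $C$.

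\begin{definition}
For $M\in\Db(X)$ with $\dim\supp(M)\leq1$ we put
\[
e(M)=\sum_{k\in\ZZ}\chi(\cH^k(M)).
\]
If at least one of $E,F\in\Db(X)$ has support of dimension at most one, we write $e(E,F)=e(\sRHom(E,F))$.
\end{definition}

\begin{lemma}\label{lem:acyclic}
Let $E,F\in\Db(X)$, with at least one of them supported in dimension at most one. If $\Ext^\bullet(E,F)=0$, then all cohomology groups of all the sheaves $\sExt^k(E,F)$ vanish. In particular, $e(E,F)=0$, and these sheaves have no nonzero subsheaves of finite length.
\end{lemma}

\begin{proof}
The spectral sequence $E_2^{i,k}=H^i(X,\sExt^k(E,F))\Rightarrow\Ext^{i+k}(E,F)$ is concentrated in the columns $i=0,1$, so it degenerates. For the last claim, note that a nonzero sheaf of finite length has a nonzero global section.
\end{proof}

\begin{lemma}\label{lem:defect}
Let $M'\to M\to M''\to M'[1]$ be a distinguished triangle of objects supported in dimension at most one, with $M$ supported at a point. Let $d$ be the length of $\bigoplus_k\cH^k(M)$, and let $\alpha$ be the length of the image of $\bigoplus_k\cH^k(M')$ in it. Then
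\[
e(M')-e(M'')=2\alpha-d.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the sum of the Euler characteristics of the images of the connecting maps $\cH^k(M'')\to\cH^{k+1}(M')$. The long exact sequence of cohomology sheaves gives $e(M')=\gamma+\alpha$ and $e(M'')=(d-\alpha)+\gamma$.
\end{proof}

\begin{proposition}\label{prop:negativity}
Let $p$ be a mixed point with $\dim Z_p\leq1$. Then $Z_p$ contains an irreducible curve $C$ with $K_X\cdot C<0$.
\end{proposition}

\begin{proof}
Write $A=A_p$ and $B=B_p$. Both objects are supported on $Z_p$. By Serre duality the spaces $\Ext^\bullet(\OO_p,A)$ and $\Ext^\bullet(A,\OO_p)$ have the same dimension $d$. The complexes $\sRHom(\OO_p,A)$ and $\sRHom(A,\OO_p)$ are supported at $p$, so for each of them the total length of the cohomology sheaves is $d$.

Applying $\sRHom(-,A)$ to \eqref{eq:triangle}, we get a distinguished triangle
\[
\sRHom(A,A)\to\sRHom(\OO_p,A)\to\sRHom(B,A).
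\]
Since $\Ext^\bullet(B,A)=0$, Lemma~\ref{lem:acyclic} shows that $e(B,A)=0$ and that the second arrow is zero on cohomology sheaves. The first arrow is then surjective on cohomology sheaves, and Lemma~\ref{lem:defect} gives
\begin{equation}\label{eq:eAA}
e(A,A)=d.
\end{equation}

Applying $\sRHom(A,-)$ to \eqref{eq:triangle}, we get a distinguished triangle
\[
\sRHom(A,B)\to\sRHom(A,\OO_p)\to\sRHom(A,A).
\]
Let $\alpha$ be the total length of the image of the first arrow on cohomology sheaves. Lemma~\ref{lem:defect} and \eqref{eq:eAA} give
\begin{equation}\label{eq:eAB}
e(A,B)=2\alpha.
\end{equation}

We claim that $\alpha>0$. Put $R=\OO_{X,p}$. By Lemma~\ref{lem:local}(3) there is a morphism $\phi\colon A_{(p)}\to R[k]$ whose composition with $R[k]\to\CC[k]$ is nonzero. By Lemma~\ref{lem:mixed_properties}(3) the quotient map $R\to\CC$ factors as $v_{(p)}\circ\psi$ for some morphism $\psi\colon R\to B_{(p)}$. Then $\psi[k]\circ\phi$ is an element of the stalk of $\sExt^k(A,B)$ at $p$ whose image in $\sExt^k(A,\OO_p)$ is nonzero. This proves the claim.

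Finally, Serre duality turns $\Ext^\bullet(B,A)=0$ into $\Ext^\bullet(A,B\otimes K_X)=0$. For an irreducible curve $C\subset Z_p$ put $m_C=\sum_k m_C(\sExt^k(A,B))\geq0$. By Lemma~\ref{lem:acyclic}, the Riemann--Roch formula and \eqref{eq:eAB},
\[
0=e(A,B\otimes K_X)=\sum_k\chi\bigl(\sExt^k(A,B)\otimes K_X\bigr)=2\alpha+\sum_{C\subset Z_p}m_C\,(K_X\cdot C).
\]
Since $\alpha>0$, at least one term of the last sum is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By Lemma~\ref{lem:mixed_exists} there is a mixed point $p$. Put $Z=Z_p$. This set contains $p$ by Lemma~\ref{lem:mixed_properties}, and it lies in $\Bs|K_X|$ by Lemma~\ref{lem:base_locus}. The three properties are Proposition~\ref{prop:rigidity}, Corollary~\ref{cor:rational} and Proposition~\ref{prop:negativity}.
\end{proof}

\section{Compact complex surfaces}\label{sec:surfaces}

On a surface, the set $Z$ of Theorem~\ref{thm:obstruction} is either the whole surface or has dimension at most one. Any higher cohomology of the structure sheaf excludes the first possibility.

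\begin{proposition}\label{prop:surface}
Let $X$ be a compact complex surface with $H^1(X,\OO_X)\neq0$ or $H^2(X,\OO_X)\neq0$. If $\Db(X)$ has a non-trivial semiorthogonal decomposition, then $X$ contains a rational curve $C$ with $K_X\cdot C<0$.
\end{proposition}

\begin{proof}
Let $Z$ be as in Theorem~\ref{thm:obstruction}, and suppose that $Z=X$. The first property, with $V=Y=X$, gives $H^1(X,\OO_X)=0$. The inclusion $Z\subset\Bs|K_X|$ gives $H^0(X,K_X)=0$, hence $H^2(X,\OO_X)=0$. This contradicts the assumption. Therefore $\dim Z\leq1$, and the other two properties provide the curve.
\end{proof}

The rest of the proof consists of classical facts about surfaces.

\begin{lemma}\label{lem:classical}
Let $X$ be a compact complex surface.
\begin{enumerate}
\item If $X$ has no $(-1)$-curves and contains an irreducible curve $C$ with $K_X\cdot C<0$, then $X$ is $\PP^2$ or a $\PP^1$-bundle over a curve.
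\item If $X$ is a $\PP^1$-bundle over a curve, or if $H^1(X,\OO_X)=H^2(X,\OO_X)=0$, then $X$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that a compact surface carrying a line bundle of positive self-intersection is projective \cite[Thm.~IV.6.2]{BHPV}, and that a $\PP^1$-bundle over a compact curve is the projectivization of a vector bundle \cite[\S V.4]{BHPV}, hence projective.

For (1), consider the adjunction formula $C^2+K_X\cdot C=2p_a(C)-2\geq-2$. If $C^2<0$, it shows that $C$ is a $(-1)$-curve, which is excluded. If $C^2=0$, it shows that $C$ is smooth and rational, and then $X$ is a blow-up of a $\PP^1$-bundle \cite[Prop.~V.4.3]{BHPV}. If $C^2>0$, the criterion above applies. In both remaining cases $X$ is projective. A projective surface without $(-1)$-curves whose canonical class is not nef is $\PP^2$ or a $\PP^1$-bundle over a curve \cite[Thm.~2.1]{Mor}.

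For (2), it remains to consider the case $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. The exponential sequence shows that $b_1(X)=0$ and that every class in $H^2(X,\ZZ)$ is the first Chern class of a line bundle. Since $b_1(X)$ is even, we have $b^+(X)=2p_g(X)+1>0$ by \cite[\S IV.2]{BHPV}. So some line bundle has positive self-intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:nonprojective}]
Suppose that $\Db(X)$ has a non-trivial decomposition and that the first and third conditions of the theorem fail. By Proposition~\ref{prop:surface} and Lemma~\ref{lem:classical}(1), the surface is $\PP^2$ or a $\PP^1$-bundle over a curve. The plane satisfies the third condition, so $X$ is a $\PP^1$-bundle.

For the converse we recall the usual constructions. If $E$ is an exceptional object, that is, $\Ext^\bullet(E,E)=\CC$, then the cone of the evaluation map $\Ext^\bullet(E,F)\otimes E\to F$ lies in the right orthogonal $E^\perp$ for every $F$. This gives a decomposition $\Db(X)=\langle E^\perp,\langle E\rangle\rangle$, where $\langle E\rangle$ consists of finite direct sums of shifts of $E$. It is non-trivial, since all nonzero objects of $\langle E\rangle$ have the same support. Under the third condition $\OO_X$ is exceptional. If $C$ is a $(-1)$-curve, then $\OO_C$ is exceptional, because its only nonzero local self-$\Ext$ sheaves are $\OO_C$ and $\OO_C(-1)$.

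If $\pi\colon X\to S$ is a $\PP^1$-bundle, then $\pi^*$ is fully faithful with right adjoint $R\pi_*$. So $\Db(X)=\langle\ker R\pi_*,\pi^*\Db(S)\rangle$. The first component contains $\OO_F(-1)$ for a fiber $F$, so this decomposition is non-trivial too.

This proves the theorem. The corollary follows from it by Lemma~\ref{lem:classical}(2).
\end{proof}

\begin{example}\label{ex:classVII}
Let $X$ be a minimal surface of class VII, so that $b_1(X)=1$ and the Kodaira dimension is $-\infty$. Hopf surfaces, Inoue surfaces and minimal Kato surfaces are examples. The category $\Db(X)$ is indecomposable by Corollary~\ref{cor:nonprojective}.

Such a surface has no nonzero holomorphic $1$-forms, so its Albanese torus is a point. Suppose in addition that $b_2(X)>0$. Since $\chi(\OO_X)=0$, Noether's formula gives $K_X^2=-b_2(X)<0$. By Lemma~\ref{lem:classical}(1), $K_X\cdot D\geq0$ for every effective divisor $D$. If $L$ is topologically trivial and $D$ is the divisor of a nonzero section of $K_X\otimes L$, then $K_X\cdot D=K_X^2<0$, which is impossible. Thus $H^0(X,K_X\otimes L)=0$ for all such $L$, and the paracanonical base locus is the entire surface.
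\end{example}

\section{Manifolds of higher dimension}\label{sec:higher}

The first property in Theorem~\ref{thm:obstruction} can be tested on integral cohomology classes. This gives a criterion that requires neither holomorphic forms nor a map to a torus. By a \emph{$\ZZ^r$-covering} we mean a principal $\ZZ^r$-bundle, whose total space need not be connected.

\begin{theorem}\label{thm:covering}
Let $X$ be a compact complex manifold. Assume that:
\begin{itemize}
\item some $\ZZ^r$-covering $\widetilde X\to X$ contains no compact analytic subset of dimension at least two;
\item $K_X\cdot C\geq0$ for every rational curve $C\subset X$.
\end{itemize}
Then $\Db(X)$ is indecomposable.
\end{theorem}

\begin{proof}
Suppose that there is a non-trivial decomposition. Let $Z$ be as in Theorem~\ref{thm:obstruction}, and let $Y$ be an irreducible component of $Z$. The holomorphic functions on $Y^\nu$ are constant, so the exponential sequence shows that $H^1(Y^\nu,\ZZ)\to H^1(Y^\nu,\OO_{Y^\nu})$ is injective. The map $H^1(X,\OO_X)\to H^1(Y^\nu,\OO_{Y^\nu})$ is zero, and therefore so is $H^1(X,\ZZ)\to H^1(Y^\nu,\ZZ)$.

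It follows that the covering becomes trivial over $Y^\nu$, so the finite map $Y^\nu\to X$ lifts to $\widetilde X$. The image of the lift is a compact analytic subset of dimension $\dim Y$. By the first assumption $\dim Y\leq1$. Thus $\dim Z\leq1$, and $Z$ contains a rational curve $C$ with $K_X\cdot C<0$. This contradicts the second assumption.
\end{proof}

Recall that a \emph{primary Hopf manifold} is the quotient of $\CC^N\setminus\{0\}$, with $N\geq2$, by the infinite cyclic group generated by an automorphism that contracts $\CC^N$ to the origin.

\begin{corollary}\label{cor:hopf}
If a compact complex manifold $X$ admits a finite holomorphic map to a primary Hopf manifold, then $\Db(X)$ is indecomposable.
\end{corollary}

\begin{proof}
Pull back the universal covering of the Hopf manifold to a $\ZZ$-covering $\widetilde X\to X$. Then $\widetilde X$ has a map to $\CC^N$ with finite fibers, so its compact analytic subsets are finite. The normalization of a rational curve in $X$ would lift to $\widetilde X$, so there are no such curves. Theorem~\ref{thm:covering} applies.
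\end{proof}

By a theorem of Ornea and Verbitsky \cite{OV}, a compact locally conformally K\"ahler manifold with potential, in the sense of that paper, embeds holomorphically into a primary Hopf manifold if its dimension is at least three. So all these manifolds have indecomposable derived categories.

\section{Surfaces in positive characteristic}\label{sec:charp}

Sections~\ref{sec:basics}, \ref{sec:skyscrapers} and \ref{sec:negativity}, up to and including Proposition~\ref{prop:negativity}, use only Serre duality, the Riemann--Roch formula on curves and commutative algebra over regular local rings. They apply without change to a smooth projective variety over any algebraically closed field. Proposition~\ref{prop:rigidity} does not carry over, since its proof divides by a rank. For surfaces we can use instead the invariance theorem of Kawatani and Okawa \cite{KO}: on a smooth projective variety over an algebraically closed field, both components of a semiorthogonal decomposition are preserved by tensoring with any line bundle in $\Pic^0(X)$.

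\begin{theorem}\label{thm:charp}
The statement of Theorem~\ref{thm:main} holds for smooth projective surfaces over an algebraically closed field of arbitrary characteristic.
\end{theorem}

\begin{proof}
The constructions of decompositions in Section~\ref{sec:surfaces} do not depend on the field. For the converse, fix a non-trivial decomposition and a mixed point $p$, and assume that $H^1(X,\OO_X)$ and $H^2(X,\OO_X)$ are not both zero. We show that $Z_p\neq X$.

If $H^2(X,\OO_X)\neq0$, this follows from Lemma~\ref{lem:base_locus}. If $H^2(X,\OO_X)=0$, then the Picard scheme is smooth \cite[\S 9.5]{Kle}, so $\Pic^0(X)$ is an abelian variety of dimension $h^1(X,\OO_X)>0$. Let $L\in\Pic^0(X)$. By the invariance theorem, the tensor product of \eqref{eq:triangle} with $L$ is a projection triangle of $\OO_p\otimes L\simeq\OO_p$. Hence $A_p\otimes L\simeq A_p$. If some cohomology sheaf of $A_p$ had rank $r>0$, taking determinants would give $L^{\otimes r}\simeq\OO_X$ for all $L\in\Pic^0(X)$. This is impossible, because an abelian variety has only finitely many $r$-torsion points.

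Thus $\dim Z_p\leq1$, and $K_X$ is not nef by Proposition~\ref{prop:negativity}. By \cite[Thm.~2.1]{Mor}, which holds in every characteristic, $X$ contains a $(-1)$-curve, is a $\PP^1$-bundle over a curve, or is $\PP^2$. The last case is excluded by the assumption on $\OO_X$.
\end{proof}

\end{document}
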